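\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\thethm.\arabic*),itemsep=.5ex}
\setlist[itemize]{leftmargin=*,itemsep=.5ex,label=$\circ$}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\hX}{\widehat X}
\newcommand{\tX}{\widetilde X_\Delta}
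\newcommand{\ho}{\widehat\omega}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\cc}{\mathrm c}
\newcommand{\tc}{\tilde{\mathrm c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MY}{\mathrm{MY}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title[A K\"ahler--Einstein proof of uniformization for klt pairs]
{A K\"ahler--Einstein proof of the uniformization theorem for non-positively curved klt pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Claudon, Graf and Guenancia, a compact K\"ahler klt pair with standard coefficients that achieves equality in the Miyaoka--Yau inequality is uniformized by the ball if $K_X+\Delta$ is ample, and by $\CC^n$ if $K_X+\Delta$ is numerically trivial.
We give a single direct proof of both cases.
We bound the $L^2$ norm of the curvature of the singular K\"ahler--Einstein metric by orbifold Chern numbers, and conclude using the developing map.
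The proof needs no stability theory, Higgs bundles, Lipman--Zariski theorem or Decomposition Theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact K\"ahler manifold $X$ of dimension $n\ge2$ and a K\"ahler class $\alpha$ with $\cc_1(K_X)=\lambda\alpha$, where either
\begin{enumerate}[label=(\Roman*)]
\item $\lambda=1$, so that $K_X$ is ample, or
\item $\lambda=0$, so that $\alpha$ is arbitrary.
\end{enumerate}
By Aubin and Yau~\cite{Aub78,Yau78}, $\alpha$ contains a metric $\om$ with $\Ric\om=-\lambda\om$.
Let $R^\circ$ be the totally trace-free part of its curvature tensor, which vanishes exactly when the holomorphic sectional curvature is constant.
Chern--Weil theory gives~\cite{CO75}
\begin{equation}\label{smooth}
\int_X|R^\circ|^2\,\om^n=\frac{n(n-1)}{n+1}\,\big(2(n+1)\,\cc_2(X)-n\,\cc_1^2(X)\big)\cdot\alpha^{n-2}.
\end{equation}
Hence the right-hand side is non-negative, and if it is zero, then $X$ is covered by the unit ball $\B^n$ in case~(I) and by $\CC^n$ in case~(II).

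Quotients by groups with fixed points lead to the following framework.

\begin{setup}\label{setup}
The pair $(X,\Delta)$ is klt, $X$ is a connected compact K\"ahler space of dimension $n\ge2$, and $\Delta=\sum(1-\frac1{m_i})\Delta_i$ for distinct prime divisors $\Delta_i$ and integers $m_i\ge2$.
We fix a K\"ahler form $\om_X$, of class $\alpha\in\mathrm H^2(X,\R)$, and suppose that $\cc_1(K_X+\Delta)=\lambda\alpha$ with $\lambda\in\{0,1\}$.
Using orbifold Chern classes, we put
\[
\MY(X,\Delta,\alpha):=\big(2(n+1)\,\tc_2(X,\Delta)-n\,\tc_1^2(X,\Delta)\big)\cdot\alpha^{n-2}.
\]
\end{setup}

Singular K\"ahler--Einstein metrics have been available since~\cite{EGZ09}, but their construction does not control the curvature near the singularities.
The existing proofs of the two theorems below therefore bypass~\eqref{smooth}.

\subsection*{The canonically polarized case}

The first theorem is due to Greb, Kebekus, Peternell and Taji~\cite{GKPT19,GKPT20} if $\Delta=0$, and to Claudon, Graf and Guenancia~\cite[Thm.~A]{CGG24} in general.

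\begin{bigthm}[Ball quotients]\label{A}
In Setup~\ref{setup}, suppose that $K_X+\Delta$ is ample, $\alpha=\cc_1(K_X+\Delta)$ and $\MY(X,\Delta,\alpha)=0$.
Then the orbifold universal cover $(\tX,\widetilde\Delta)$ is isomorphic to $(\B^n,\emptyset)$.
\end{bigthm}

The proof in~\cite{CGG24} first shows that $(X,\Delta)$ has quotient singularities.
To do so, it combines the semistability of the orbifold cotangent sheaf~\cite{GT22}, the Simpson correspondence for klt spaces and the theory of tame harmonic bundles~\cite{GKPT20}, maximally quasi-\'etale covers~\cite{GKP16} and the Lipman--Zariski theorem~\cite{GKKP11}.
It then applies the Cartan--Hadamard theorem for orbifolds.
Later extensions, such as~\cite{GrP24,ZZZ26}, also rest on Higgs bundles.

\subsection*{The flat case}

The second theorem is~\cite[Thm.~B]{CGG24}.

\begin{bigthm}[Torus quotients]\label{B}
In Setup~\ref{setup}, suppose that $\cc_1(K_X+\Delta)=0$ and $\tc_2(X,\Delta)\cdot\alpha^{n-2}=0$.
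Then the orbifold universal cover $(\tX,\widetilde\Delta)$ is isomorphic to $(\CC^n,\emptyset)$.
\end{bigthm}

Its original proof reduces to the projective case~\cite{GKP16,LT18} by means of abundance, the Decomposition Theorem~\cite{BGL22} and locally trivial deformations.
For $\Delta=0$ there is now an analytic route, through the equality case of the orbifold Bogomolov--Gieseker inequality for stable sheaves.
Fu and Ou~\cite{FO25} obtain that equality case from orbifold modifications~\cite{KO25} and uniform geometric estimates for degenerating K\"ahler metrics.
Guenancia and P\u aun~\cite{GP26} obtain it from the singular Donaldson--Uhlenbeck--Yau theorem~\cite{CGN23} and a Stokes formula across the singularities.

\subsection*{A common proof}

We show that the classical argument can be carried out after all, because the useful half of~\eqref{smooth} remains true.
Let $X_1\subset X$ be the open set where $X$ and $\supp\Delta$ are both smooth, viewed as an orbifold of order $m_i$ along $\Delta_i$.

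\begin{bigthm}[Curvature estimate]\label{C}
In Setup~\ref{setup}, there is a bounded smooth function $\vp$ on the orbifold $X_1$ such that $\om=\om_X+dd^c\vp$ is an orbifold K\"ahler metric, $\Ric\om=-\lambda\om$, and
\[
\int_{X_1}|R^\circ|^2\,\om^n\le\frac{n(n-1)}{n+1}\,\MY(X,\Delta,\alpha).
\]
\end{bigthm}

In particular, this reproves the Miyaoka--Yau inequality in Setup~\ref{setup}.
The argument has three parts.
\begin{itemize}
\item The orbifold Chern numbers are those of a vector bundle $\sE$ on a compact orbifold, obtained from an ordinary log resolution by taking roots and blowing up (Section~\ref{sec:model}).
\item The K\"ahler--Einstein metric (Section~\ref{sec:KE}) induces a singular metric on $\sE$.
We smooth it by the Uhlenbeck--Yau equation with its parameter \emph{fixed equal to one}.
This equation is solvable on every bundle, and the maximum principle controls its solutions.
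Theorem~\ref{C} follows by semicontinuity (Section~\ref{sec:curv}).
\item If $R^\circ=0$, the developing map extends to $\tX$ by normality.
The boundedness of $\vp$ makes its fibres discrete, and it is then an isomorphism (Section~\ref{sec:unif}).
\end{itemize}
Two deep facts about klt singularities are needed to \emph{state} the theorems, namely to define $\tc_2$ and $\tX$.
They are recalled in Section~\ref{sec:gen}.
Apart from them, we use resolution of singularities, the Aubin--Yau theorem and classical complex analysis and elliptic theory.

Several ideas are borrowed.
Section~\ref{sec:KE} is essentially the standard construction of the metric of~\cite{EGZ09}, using Tsuji's barrier~\cite{Tsu88} and B\l ocki's uniform estimate~\cite{Blo05}.
Bounding curvature in $L^2$ along degenerating K\"ahler forms on a resolution goes back to Bando and Siu~\cite{BS94}.
Estimates with logarithmic poles for Hermite--Einstein metrics appear in~\cite{GP26} and its predecessors.
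The perturbed equation of~\cite{UY86} is used in~\cite{ZZZ25}, on the modifications of~\cite{KO25}, to prove Chern class inequalities.
Finally, Iwai~\cite{Iwa26} uniformizes compact klt K\"ahler spaces whose regular locus has a metric of constant holomorphic sectional curvature.
He also uses developing maps, but assumes no bound on potentials and obtains smoothness from harmonic bundles and the Lipman--Zariski theorem.

\section{Generalities on orbifolds}\label{sec:gen}

This section fixes definitions, which are those of~\cite{CGG24}.
Setup~\ref{setup} is in force throughout the paper.

\subsection{Orbifold Chern numbers}\label{sub:chern}

Put $X^*:=X_{\rm reg}\setminus\supp\Delta$.
A \emph{chart} at $x\in X$ presents a neighborhood of $x$ as $U/G$, where $U\subset\CC^n$ is a ball whose centre maps to $x$, the \emph{isotropy group} $G\subset\mathrm U(n)$ is finite, and $U\to U/G$ is \'etale over $X^*$ and ramified to order $m_i$ over $\Delta_i$.
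The points admitting a chart form an orbifold $X^\circ$.
We have $X^*\subset X_1\subset X^\circ$, and $X\setminus X_1$ is analytic of codimension at least two.
On an orbifold, smoothness, bundles, sheaves and divisors always refer to the charts.

The set $X\setminus X^\circ$ has codimension at least three, by~\cite[Prop.~9.3]{GKKP11} and~\cite[Lemma~5.8]{GK20} applied to local index one covers.
Hence $\alpha^{n-2}$ is represented by a closed orbifold form $\Xi$ with compact support in $X^\circ$.
By definition,
\[
\tc_2(X,\Delta)\cdot\alpha^{n-2}=\int_{X^\circ}\cc_2(\Omega^1_{X^\circ})\wedge\Xi,
\qquad
\tc_1^2(X,\Delta)\cdot\alpha^{n-2}=\int_{X^\circ}\cc_1^2(\Omega^1_{X^\circ})\wedge\Xi.
\]
The second number is $\lambda^2\alpha^n$, since $\det\Omega^1_{X^\circ}=(K_X+\Delta)|_{X^\circ}$.
For ample $\alpha$ these numbers agree with the algebraic ones of~\cite{GT22}, both being computed on a general complete intersection surface; see~\cite[Sec.~3]{CGG24}.

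\subsection{The orbifold universal cover}\label{sub:cover}

Let $\gamma_i$ be a small loop around $\Delta_i$, and let $\Gamma$ be the quotient of $\pi_1(X^*)$ by the normal subgroup generated by the $\gamma_i^{m_i}$.
The orbifold universal cover $\pi\colon\tX\to X$ is the normal connected complex space extending the $\Gamma$-covering of $X^*$, such that each point of $X$ has a connected neighborhood $V$ over which all components of $\pi^{-1}(V)$ are finite.
It exists because local orbifold fundamental groups of klt pairs are finite~\cite{Bra21}; see~\cite[Sec.~2.3]{CGG24}, which includes the analytic case.

The fibres of $\pi$ are discrete.
The group $\Gamma$ acts properly discontinuously on $\tX$ and permutes the components of $\pi^{-1}(V)$ transitively, so the action is cocompact.
The divisor $\widetilde\Delta$ is given by $K_{\tX}+\widetilde\Delta=\pi^*(K_X+\Delta)$.
It is zero if every $\gamma_i$ has order exactly $m_i$ in $\Gamma$.

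\subsection{Conventions}

We set $dd^c=\frac i{2\pi}\partial\bar\partial$, and $\Theta_h$ denotes $\frac i{2\pi}$ times the Chern curvature of a Hermitian metric $h$.
For a K\"ahler form $\eta$ we write $\square_\eta=\tr_\eta dd^c$.
Norms are normalized by $|\eta|^2=n$ and, for $(1,0)$-forms, by $|\xi|^2=\tr_\eta(\frac i{2\pi}\xi\wedge\bar\xi)$.
If $\Ric\om=-\lambda\om$ and $R_{a\bar bc\bar d}$ are the coefficients of $\Theta$ for the tangent bundle in a unitary frame, then
\begin{equation}\label{Rcirc}
R^\circ_{a\bar bc\bar d}=R_{a\bar bc\bar d}+\frac{\lambda}{n+1}(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}),
\qquad
|R|^2=|R^\circ|^2+\frac{2n\lambda^2}{n+1}.
\end{equation}

\section{Orbifold Chern numbers on a log resolution}\label{sec:model}

Unlike an orbi-resolution, the following model need not be isomorphic to $X$ over $X^\circ$.
This is why it is easy to construct.

\begin{prop}[A compact model]\label{model}
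There are a compact connected K\"ahler orbifold $(\hX,\ho)$, a holomorphic map $p\colon\hX\to X$ and a vector bundle $\sE$ on $\hX$ with the following properties, where $\beta:=p^*\om_X$.
\begin{enumerate}
\item\label{m1} The set $E:=p^{-1}(X\setminus X_1)$ is a divisor, and $p$ identifies the orbifolds $\hX\setminus E$ and $X_1$.
We have $K_{\hX}=p^*(K_X+\Delta)+B$ with $B$ effective, integral and of support $E$.
\item\label{m2} On $X_1$ we have $\ho=\beta+dd^c\psi$.
Here $\psi\le-1$ differs by a smooth function on $\hX$ from $\sum e_j\log|s_j|^2$, where the $s_j$ define the components of $E$ and all $e_j>0$.
\item\label{m3} There is a morphism $\sE\to\Omega^1_{\hX}$ which is an isomorphism over $X_1$.
\item\label{m4} $(2\cc_2-\cc_1^2)(\sE)\cdot[\beta]^{n-2}=(2\tc_2-\tc_1^2)(X,\Delta)\cdot\alpha^{n-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Taking roots.}
Let $p\colon Y\to X$ be a log resolution obtained by blowing up over $X\setminus X_1$, such that the preimage of that set is a divisor $\sum E_j$.
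Write $K_Y+\Delta'=p^*(K_X+\Delta)+\sum a_jE_j$, where $\Delta'$ is the strict transform and $a_j>-1$.
Choose $N$ divisible by the $m_i$ and by the orders of the isotropy groups on the compact set $\supp\Xi$, and such that all $N(a_j+1)-1$ are positive integers.
Let $\hX_0$ be the orbifold $\big(Y,\Delta'+(1-\frac1N)\sum E_j\big)$.
It satisfies~\ref{m1}, the coefficients of $B$ being $N(a_j+1)-1$.

On the manifold $Y$, property~\ref{m2} is the usual construction of a K\"ahler form on a blow-up.
To get it on $\hX_0$, add to $\psi$ a small multiple of $\sum|s_D|^{2/m_D}$, where $D$ runs through the boundary components and $m_D$ is the order along $D$.
Both properties persist when one blows up a smooth suborbifold contained in $E$.

Let $X_N\subset X^\circ$ be the open set where the order of the isotropy group divides $N$.
It contains $X_1$ and $\supp\Xi$.
Let $U/G$ be a chart at $x\in X_N$, and let $V$ be a small polydisc chart of $\hX_0$ at a point over $x$.
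The preimage $V^*\subset V$ of $X^*$ is a complement of coordinate hyperplanes.
Each standard generator of $\pi_1(V^*)$ maps to an $N$-th power, or to the $m_i$-th power of a loop around $\Delta_i$, so it has trivial monodromy in $G$.
Thus $p$ lifts to $V^*\to U$, and by Riemann's extension theorem to $\tilde p\colon V\to U$.
In this way the bundle $p^*\Omega^1_{X_N}$ is defined on $p^{-1}(X_N)$, and it is a subsheaf of $\Omega^1_{\hX_0}$ there.

\smallskip
\emph{Step 2: Extending the cotangent bundle.}
The sheaf $\sS:=p_*\Sym^N\Omega^1_{\hX_0}$ is coherent by Grauert's theorem.
Let $\sigma_1,\dots,\sigma_r$ be local generators.
On a small chart $V$ of $\hX_0$, define $\sF\subset\Omega^1_V$ as the sheaf of forms $\xi$ which, locally on $V$, satisfy an estimate
\begin{equation}\label{defF}
|\xi(v)|^N\le C\sum\nolimits_i|\sigma_i(v)|\quad\text{for all tangent vectors }v.
\end{equation}
This condition does not depend on the generators, so $\sF$ is defined on all of $\hX_0$.

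To see that $\sF$ is coherent, view $\xi$ and the $\sigma_i$ as sections of $\sO(1)$ and $\sO(N)$ on the bundle $\mathbb P(T_V)$ of tangent lines.
Let $\nu$ be the normalized blow-up of the base ideal of the $\sigma_i$, which turns that ideal into $\sO(-D)$.
Then~\eqref{defF} says that $N\operatorname{div}(\nu^*\xi)\ge D$.
Hence $\sF$ is the proper direct image of the coherent sheaf $\nu^*\sO(1)\otimes\sO(-\lceil D/N\rceil)$.

We claim that $\sF=p^*\Omega^1_{X_N}$ over $X_N$.
By Hartogs' theorem and Step~1, the sections of $\sS$ on $U/G$ are the $G$-invariant sections of $\Sym^N\Omega^1_U$.
They include $\prod_{g\in G}(g^*\ell)^{N/|G|}$ for every constant $1$-form $\ell$, and these have no common zero on non-zero vectors.
So $\sum|\sigma_i(v)|$ is locally comparable to $|d\tilde p(v)|^N$.
Condition~\eqref{defF} now says that the coefficients of $\xi$ in the frame $d\tilde p_1,\dots,d\tilde p_n$ of $\Omega^1_{V^*}$ are locally bounded on $V$, that is, holomorphic on $V$.
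This proves the claim.

\smallskip
\emph{Step 3: Conclusion.}
Principalize the $n$-th Fitting ideal of $\sF$ by blow-ups with smooth centres.
Canonical principalization commutes with local isomorphisms~\cite{Wlo09}, so it can be performed in the charts.
It yields an orbifold $\hX\to\hX_0$, unchanged over $X_N$.
A module of rank $n$ with invertible $n$-th Fitting ideal is locally free modulo torsion~\cite[Lemma~1]{Lip69}.
So the pull-back of $\sF$ modulo torsion is a bundle $\sE$, and it satisfies~\ref{m3}.

The closed form $p^*\Xi$ represents $[\beta]^{n-2}$ and has compact support in $p^{-1}(X_N)$.
On that set $\sE=p^*\Omega^1_{X_N}$, and $p$ has degree one.
This gives~\ref{m4}.
\end{proof}

\section{The K\"ahler--Einstein metric}\label{sec:KE}

We need the K\"ahler--Einstein metric together with its smooth approximations on $\hX$, so we recall its construction.

\subsection{Approximation by smooth metrics}

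Let $f:=|s_B|^2$ be the squared norm of the section defining $B$, for some smooth metric.
By~\ref{m1} and the $\partial\bar\partial$-lemma, $\hX$ has a smooth volume form $dV$ with $dd^c\log(f\,dV)=\lambda\beta$ on $X_1$.
For $0<t\le1$, the Aubin--Yau theorem on compact K\"ahler orbifolds (see e.g.~\cite{Fau19}) provides a smooth function $\vp_t$ and a constant $c_t$ with
\begin{equation}\label{MA}
\om_t:=\beta+t\ho+dd^c\vp_t>0,\qquad
\om_t^n=e^{\lambda\vp_t+c_t}(f+t^{n+1})\,dV,\qquad \sup\vp_t=0.
\end{equation}
Write $\square_t:=\square_{\om_t}$.
By~\ref{m2}, we have the barrier inequality
\begin{equation}\label{barrier}
\square_t(\psi-\vp_t)\ge\tr_{\om_t}\ho-n\quad\text{on }X_1.
\end{equation}
From now on, $C$ and $A$ denote large constants independent of $t$.

\begin{prop}[Standard estimates]\label{KE}
For small $t$ we have
\begin{equation}\label{est}
|\vp_t|\le C,\qquad \om_t^n\le C\,dV,\qquad e^{C\psi}\,\ho\le\om_t\le e^{-C\psi}\,\ho.
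\end{equation}
Along a sequence $t\to0$, the $\vp_t$ converge in $\mathcal C^\infty_{\rm loc}(X_1)$ to a bounded function $\vp$.
The metric $\om:=\beta+dd^c\vp$ satisfies $\Ric\om=-\lambda\om$ and $\int_{X_1}\om^n=\alpha^n$.
\end{prop}

\begin{proof}
As $dd^c\vp_t\ge-C\ho$ and $\sup\vp_t=0$, the $\vp_t$ are bounded in $L^1(dV)$.
Integrating~\eqref{MA} then bounds $c_t$ from below and, by Jensen's inequality, from above.
Thus $\om_t^n\le C(f+t^{n+1})\,\ho^n$.

\smallskip
\emph{Uniform estimate.}
Put $w:=e^{\gamma\psi}$, with $0<\gamma<1$ so small that $f\le Cw^{n+1}$ and that $w$ vanishes to order less than one on a general line through any point of $E$.
Then $\vp_t-w$ attains its minimum at a point $x_t\notin E$.
On $X_1$ we have
\[
\beta+dd^cw\ge\beta+\gamma w\,dd^c\psi\ge\gamma w\,\ho.
\]
At $x_t$ this gives $\om_t\ge(t+\gamma w)\ho$, hence $(t+\gamma w)^n\le C(t+w)^{n+1}$.
So for small $t$, the points $x_t$ stay in a fixed compact subset of $X_1$.

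On a coordinate ball of fixed radius centred at $x_t$, the form $\beta+t\ho+dd^cw$ therefore has a uniformly bounded potential $q$ with $q(0)=0$ and $q\ge|z|^2/C$.
The function $v:=q+\vp_t-w$ satisfies $dd^cv=\om_t$ and $v\ge v(0)+|z|^2/C$.
We now apply Alexandrov's argument, as in~\cite{Blo05}.
Fix a small $\varepsilon>0$, and let $P$ be the set of points where $|\nabla v|<\varepsilon$ and the graph of $v$ lies above its tangent plane.
Then $\nabla v$ maps $P$ onto the ball of radius $\varepsilon$, and $0\le\det D^2v\le C(\det v_{a\bar b})^2\le C$ on $P$.
Hence $P$ has measure at least $1/C$.
As $v\le v(0)+C$ on $P$ and $\|v\|_{L^1}\le C$, we get $v(0)\ge-C$, and so $\vp_t\ge-C$.

\smallskip
\emph{Laplacian estimate.}
Since $dd^c\log(f+t^{n+1})\ge-C\ho$, equation~\eqref{MA} gives $\Ric\om_t\le C\ho$.
The Aubin--Yau inequality~\cite[Ch.~2]{Siu87} then reads
\[
\square_t\log\tr_{\ho}\om_t\ge-\frac{\tr_{\ho}\Ric\om_t}{\tr_{\ho}\om_t}-C\tr_{\om_t}\ho\ge-C'\tr_{\om_t}\ho.
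\]
By~\eqref{barrier}, at a maximum point of $\log\tr_{\ho}\om_t+A(\psi-\vp_t)$ we have $\tr_{\om_t}\ho\le C$.
As $\om_t^n\le C\ho^n$, we also have $\tr_{\ho}\om_t\le C$ there.
Hence $\om_t\le e^{-C\psi}\ho$ everywhere.
The lower bound follows, because $\om_t^n\ge f\,dV/C\ge e^{C\psi}\ho^n$.

\smallskip
The Evans--Krylov and Schauder estimates now give a sequence converging in $\mathcal C^\infty_{\rm loc}(X_1)$.
In the limit $\om^n=e^{\lambda\vp+c}f\,dV$, so $\Ric\om=-\lambda\om$.
The volume is $\alpha^n$ by dominated convergence.
\end{proof}

In what follows, $t\to0$ along this sequence.

\subsection{Cut-off functions}

The next lemma is where we use that $E$ is exceptional.

\begin{lem}[Cut-off functions]\label{cutoff}
There are smooth functions $\chi_r\ge0$ with compact support in $X_1$ such that, as $r\to\infty$, we have $\chi_r\to1$ locally uniformly and $\int_{X_1}|\psi|\,|\square_\om\chi_r|\,\om^n\to0$.
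\end{lem}

\begin{proof}
The function $\psi$ is quasi-plurisubharmonic and the $\om_t$ have uniformly bounded local potentials.
The Chern--Levine--Nirenberg inequality~\cite[III.3.11]{Dem} thus gives $\int|\psi|\,\ho\wedge\om_t^{n-1}\le C$.
So $\ho\wedge\om_t^{n-1}$ has mass at most $C/r$ on $\{\psi<-r\}$.
Since $\pm(\ho-\beta)\le C\ho$, it follows that $\square_\om\psi\in L^1(\om^n)$ and
\[
\int_{X_1}\square_\om\psi\;\om^n=n\lim_{t\to0}\int_{\hX}(\ho-\beta)\wedge\om_t^{n-1}=n\,[\ho-\beta]\cdot[\beta]^{n-1}=0.
\]
The last equality holds because $[\ho-\beta]$ is a combination of components of $E$, and $\dim p(E)\le n-2$.

Take a smooth convex function $\chi$ on $\R$ that vanishes on $(-\infty,-1]$ and has $\chi(0)=1$, and set $\chi_r:=\chi(\psi/r)$.
Then $r\,\square_\om\chi_r=\chi'(\psi/r)\,\square_\om\psi+Q_r$ with $Q_r\ge0$.
By Stokes' formula and dominated convergence,
\[
\int Q_r\,\om^n=-\int\chi'(\psi/r)\,\square_\om\psi\;\om^n\longrightarrow-\chi'(0)\int\square_\om\psi\;\om^n=0.
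\]
As $|\psi|\le r$ on $\supp\chi_r$, we conclude that
\[
\int|\psi|\,|\square_\om\chi_r|\,\om^n\le C\int\min\big\{|\psi|/r,1\big\}\,|\square_\om\psi|\,\om^n+\int Q_r\,\om^n\longrightarrow0.\qedhere
\]
\end{proof}

\section{The curvature estimate}\label{sec:curv}

\subsection{The Uhlenbeck--Yau equation}

Fix a K\"ahler form $\eta$ on $\hX$.
For a Hermitian metric $h$ on $\sE$, put $\kappa(h):=\tr_\eta\Theta_h-\lambda\,\id$.
Given two metrics $g$ and $h$, let $H=g^{-1}h$ be the endomorphism with $h(\cdot,\cdot)=g(H\cdot,\cdot)$.
One has the standard identities
\begin{align}
\Theta_h-\Theta_g&=\tfrac i{2\pi}\,\bar\partial(H^{-1}\partial_gH),\label{change}\\
\square_\eta\tr H&=\tr\big(H(\kappa(g)-\kappa(h))\big)+|H^{-1/2}\partial_gH|^2,\label{trace}
\end{align}
where the second follows from the first by multiplying by $H$ and taking traces.
Given a metric $k$, we consider the following equation for $h$, introduced in~\cite{UY86}:
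\begin{equation}\label{UY}
\kappa(h)=\log(h^{-1}k).
\end{equation}

\begin{lem}[Comparison]\label{comp}
Suppose that, on some open set, $h$ solves~\eqref{UY} and $e^{-\tau}g\le k\le e^{\tau}g$ for a metric $g$ and a function $\tau$.
Put $H=g^{-1}h$.
Then each of the two functions $u=\log(\frac1n\tr H^{\pm1})$ satisfies
\[
\square_\eta u\ge u-\tau-|\kappa(g)|_g.
\]
\end{lem}

\begin{proof}
Passing to the dual bundle (and replacing $\lambda$ by $-\lambda$) exchanges the two cases, so let $u=\log(\frac1n\tr H)$.
By Cauchy--Schwarz, $|\partial\tr H|^2\le\tr H\cdot|H^{-1/2}\partial_gH|^2$.
Hence~\eqref{trace} gives
\[
\square_\eta u\ge-\frac{\tr(H\kappa(h))}{\tr H}-|\kappa(g)|_g.
\]
Take an $h$-orthonormal basis with $Hv_a=x_av_a$, so that $g(v_a,v_a)=1/x_a$.
By the spectral theorem and concavity of the logarithm,
\[
h(\kappa(h)v_a,v_a)=h\big(\log(h^{-1}k)v_a,v_a\big)\le\log k(v_a,v_a)\le\tau-\log x_a.
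\]
Finally, $\sum x_a\log x_a\ge u\sum x_a$ by convexity of $x\log x$.
\end{proof}

The next lemma is well known on manifolds.
We include the proof to show that it works on orbifolds and involves no stability.

\begin{lem}[Existence]\label{exist}
For every smooth metric $k$ on $\sE$, equation~\eqref{UY} has a smooth solution on $\hX$.
\end{lem}

\begin{proof}
Any metric $h'$ solves the equation for $k':=h'e^{\kappa(h')}$.
We use the continuity method along the segment from $k'$ to $k$, and again write $k$ for a point of this segment.

Lemma~\ref{comp} with $g=k$ and the maximum principle bound $h$ and $h^{-1}$, hence also $\kappa(h)$.
By the local estimate~\cite[Prop.~1]{BS94}, sup bounds on these three quantities imply interior $\mathcal C^{1,1/2}$ bounds on $h$ in each chart.
Schauder theory then bounds all derivatives.
This proves closedness.

For openness, linearize $\kappa(h)+\log(k^{-1}h)$ at a solution in the direction $\dot h=hs$, with $s$ self-adjoint for $h$.
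We get $L(s)=\partial_h^*\partial_hs+T(s)$, where in an $h$-orthonormal eigenbasis of $k^{-1}h$, with eigenvalues $x_a$,
\[
T(s)_{ab}=x_a\,\frac{\log x_a-\log x_b}{x_a-x_b}\,s_{ab}.
\]
The coefficient, read as $1$ if $x_a=x_b$, is positive.
So $\int\tr(L(s)s)\,\eta^n>0$ for $s\ne0$.
Since $L$ has the symbol of a Laplacian, it has index zero, and it is therefore invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

Let $\om$ be the metric of Proposition~\ref{KE}, and let $k$ be the metric it induces on $\sE|_{X_1}=\Omega^1_{X_1}$.
Write $\kappa_t$ for the operator $\kappa$ attached to $\eta=\om_t$.
The Einstein equation says that $\tr_\om\Theta_k=\lambda\,\id$.
Hence $\kappa_t(k)\to0$ locally uniformly on $X_1$.

Fix a smooth metric $g$ on $\sE$.
Put $k_t:=\rho_tk+(1-\rho_t)g$, where the $\rho_t\colon X_1\to[0,1]$ are smooth, compactly supported, and equal to $1$ on any given compact set once $t$ is small.
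Lemma~\ref{exist} gives smooth metrics $h_t$ on $\hX$ with
\[
\kappa_t(h_t)=\log(h_t^{-1}k_t).
\]
We pass to the limit in the Chern--Weil formula for $h_t$, in four steps.

\subsection*{Step 1: A logarithmic bound}

The determinant of $\sE\to\Omega^1_{\hX}$ vanishes only along $E$.
Together with~\eqref{est}, this gives $e^{A\psi}g\le k\le e^{-A\psi}g$, and the same bounds hold for $k_t$.
Also $|\kappa_t(g)|_g\le A\tr_{\om_t}\ho+C$ for $A$ large.
Let $u$ be either of the functions $\log\big(\frac1n\tr\,(g^{-1}h_t)^{\pm1}\big)$.
Lemma~\ref{comp} and~\eqref{barrier} yield
\[
\square_t\big(u+A(\psi-\vp_t)\big)\ge u+A\psi-C\quad\text{on }X_1.
\]
The function $u+A(\psi-\vp_t)$ tends to $-\infty$ along $E$, so it has a maximum on $X_1$, at which $u+A\psi\le C$.
As $|\vp_t|\le C$, we get $u\le C|\psi|$ everywhere.
Setting $H_t:=k^{-1}h_t$, we deduce that
\begin{equation}\label{logbound}
|\log H_t|_k\le C|\psi|\qquad\text{and}\qquad|\kappa_t(h_t)|_{h_t}=|\log(h_t^{-1}k_t)|_{h_t}\le C|\psi|.
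\end{equation}

\subsection*{Step 2: The metrics $h_t$ converge to $k$}

Let $u_t$ be the positive part of either of the functions $\log(\frac1n\tr H_t^{\pm1})$.
Fix $r$.
For small $t$ we have $k_t=k$ near $\supp\chi_r$.
There, Lemma~\ref{comp} with $k$ in place of $g$ and $\tau=0$ gives $\square_tu_t\ge u_t-|\kappa_t(k)|_k$ in the sense of distributions.
Testing against $\chi_r$ and using~\eqref{logbound}, we find
\[
\limsup_{t\to0}\int\chi_r\,u_t\,\om_t^n\le\limsup_{t\to0}\int u_t\,\square_t\chi_r\;\om_t^n\le C\int|\psi|\,|\square_\om\chi_r|\,\om^n.
\]
The right-hand side tends to zero as $r\to\infty$, by Lemma~\ref{cutoff}.
Hence $u_t\to0$ in $L^1_{\rm loc}(X_1)$, for both signs.
After passing to a subsequence, $\limsup\tr(H_t+H_t^{-1})\le2n$ almost everywhere.
This means that $H_t\to\id$ almost everywhere.

Consequently $|\kappa_t(h_t)|_{h_t}\to0$ almost everywhere.
Since $\psi\in L^2(dV)$ and $\om_t^n\le C\,dV$, dominated convergence and~\eqref{logbound} give
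\begin{equation}\label{L2}
\int_{\hX}|\kappa_t(h_t)|^2_{h_t}\,\om_t^n\longrightarrow0.
\end{equation}

\subsection*{Step 3: The curvature converges weakly}

The $H_t^{\pm1}$ are locally uniformly bounded on $X_1$.
For a test function $\zeta\ge0$ on $X_1$, identity~\eqref{trace} and Step~2 give
\[
\int\zeta\,|H_t^{-1/2}\partial_kH_t|^2\,\om_t^n
=\int\Big((\tr H_t-n)\,\square_t\zeta+\zeta\tr\big(H_t(\kappa_t(h_t)-\kappa_t(k))\big)\Big)\,\om_t^n\longrightarrow0.
\]
So $H_t^{-1}\partial_kH_t\to0$ in $L^2_{\rm loc}$.
By~\eqref{change}, $\Theta_{h_t}\to\Theta_k$ as distributions on $X_1$.

\subsection*{Step 4: The Chern--Weil formula}

On the compact orbifold $\hX$ we have
\[
\int_{\hX}|\Theta_{h_t}|^2\,\om_t^n=n(n-1)\,(2\cc_2-\cc_1^2)(\sE)\cdot[\om_t]^{n-2}+\int_{\hX}|\lambda\,\id+\kappa_t(h_t)|^2\,\om_t^n,
\]
with norms taken for $h_t$ and $\om_t$.
The last integral tends to $n\lambda^2\alpha^n$ by~\eqref{L2}.
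In particular $\Theta_{h_t}$ is bounded in $L^2_{\rm loc}(X_1)$, so by Step~3 it converges weakly to $\Theta_k$ in that space.
The same holds for $H_t^{1/2}\Theta_{h_t}H_t^{-1/2}$, because $H_t^{\pm1/2}\to\id$ almost everywhere and locally boundedly.
The $k$-norm of this form is the $h_t$-norm of $\Theta_{h_t}$.
Weak lower semicontinuity of the $L^2$ norm on compact subsets of $X_1$, together with~\ref{m4}, now gives
\[
\int_{X_1}|R|^2\,\om^n\le n(n-1)\,(2\tc_2-\tc_1^2)(X,\Delta)\cdot\alpha^{n-2}+n\lambda^2\alpha^n.
\]
We have $\lambda^2\int_{X_1}\om^n=\lambda^2\alpha^n=\tc_1^2(X,\Delta)\cdot\alpha^{n-2}$.
Thus~\eqref{Rcirc} turns the last inequality into
\[
\int_{X_1}|R^\circ|^2\,\om^n\le n(n-1)\Big(2\tc_2-\frac n{n+1}\,\tc_1^2\Big)(X,\Delta)\cdot\alpha^{n-2},
\]
which is Theorem~\ref{C}.\qed

\section{Uniformization}\label{sec:unif}

We prove Theorems~\ref{A} and~\ref{B} together.
In both cases $\MY(X,\Delta,\alpha)=0$, so the metric $\om=\om_X+dd^c\vp$ of Theorem~\ref{C} has constant holomorphic sectional curvature.
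Let $(\M,\om_\M)$ be the simply connected complex space form of the same curvature.
By~\eqref{Rcirc}, $\M=\B^n$ if $\lambda=1$ and $\M=\CC^n$ if $\lambda=0$.

\subsection*{Step 1: The developing map}

The charts of $(X_1,\om)$ are locally holomorphically isometric to $\M$, and germs of holomorphic isometries of $\M$ extend uniquely to $\M$~\cite[VI.6, IX.7]{KN}.
We obtain a developing map from the universal cover of $X^*$ to $\M$, equivariant for a holonomy representation $\rho$ of $\pi_1(X^*)$.

A small chart at a general point of $\Delta_i$ embeds isometrically into $\M$.
Up to conjugation, $\rho(\gamma_i)$ is the isometry extending a generator of the isotropy group, so it has order exactly $m_i$.
Thus $\rho$ factors through $\Gamma$, and $\gamma_i$ has order $m_i$ in $\Gamma$.
It follows that $\widetilde\Delta=0$, that $\pi^{-1}(X_1)$ is a manifold locally given by the charts of $X_1$, and that the developing map induces an equivariant local isometry $F\colon\pi^{-1}(X_1)\to\M$.

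The complement of $\pi^{-1}(X_1)$ has codimension at least two in the normal space $\tX$.
So $F$ extends to a holomorphic map $\tX\to\CC^n$, which takes values in $\M$ by the maximum principle.

\subsection*{Step 2: The fibres of $F$ are discrete}

Write locally $\om_X=dd^ca$ and $\om_\M=dd^cb$ with $a$ and $b$ smooth.
The function
\[
\ell:=b\circ F-a\circ\pi-\vp\circ\pi
\]
is pluriharmonic over $X_1$, and it is locally bounded on $\tX$ because $\vp$ is bounded.
On a normal space, a locally bounded plurisubharmonic function defined off a nowhere dense analytic set has a unique plurisubharmonic extension~\cite{GR56}.
Apply this to $\ell$ and to $-\ell$.
By uniqueness the two extensions add up to zero.
So $\ell$ extends continuously, and it is harmonic on every holomorphic disc.
In particular, $\vp\circ\pi$ extends to a continuous $\Gamma$-invariant function $\tilde\vp$ on $\tX$.

Let $W$ be the set of points which are not isolated in their fibre under $F$.
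It is closed and $\Gamma$-invariant.
If $W\ne\emptyset$, then by cocompactness $-\tilde\vp|_W$ attains its maximum at some point $x$.
Choose a non-constant holomorphic disc centred at $x$ in the fibre of $F$.
It lies in $W$.
On this disc, $-\tilde\vp=a\circ\pi+\ell-b(F(x))$ is subharmonic and maximal at the centre, hence constant.
So $a\circ\pi$ is harmonic on the disc.
As $a$ is strictly plurisubharmonic, $\pi$ is constant on the disc, contradicting the discreteness of its fibres.
Therefore $W=\emptyset$.

\subsection*{Step 3: The map $F$ is an isomorphism}

By Step~2, every point of $\tX$ has a connected neighborhood which $F$ maps finitely onto a ball.
This finite map is unramified outside an analytic subset of the ball of codimension at least two, whose complement is simply connected.
So it has degree one, and it is biholomorphic by normality.

Thus $\tX$ is smooth and $F$ is a local biholomorphism.
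The metric $F^*\om_\M$ is invariant under the cocompact action of $\Gamma$, hence complete.
A local isometry from a complete manifold is a covering, and $\M$ is simply connected.
So $F$ is an isomorphism $(\tX,\widetilde\Delta)\cong(\M,\emptyset)$.
This proves Theorems~\ref{A} and~\ref{B}.\qed

\section{Characterization of ball and torus quotients}

Since $\Gamma$ acts by isometries, we also recover the description by finite covers given in~\cite{CGG24}.

\begin{cor}[Finite covers]
In Setup~\ref{setup}, the following conditions are equivalent.
\begin{enumerate}
\item\label{c1} $\MY(X,\Delta,\alpha)=0$.
\item\label{c2} $(X,\Delta)$ is the quotient, with its branch divisor, of a compact manifold $Y$ by a finite group, where $Y$ is covered by $\B^n$ if $\lambda=1$ and is a complex torus if $\lambda=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Under~\ref{c1}, $\Gamma$ is a cocompact discrete group of holomorphic isometries of $\M$.
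It has a normal subgroup $\Gamma'$ of finite index which is torsion-free if $\lambda=1$ (Selberg), and consists of translations if $\lambda=0$ (Bieberbach).
Take $Y=\M/\Gamma'$.
Conversely, under~\ref{c2} the finite group preserves a metric of constant holomorphic sectional curvature on $Y$.
This metric descends to the orbifold $X=X^\circ$, and its Chern form $2(n+1)\cc_2-n\cc_1^2$ vanishes identically.
\end{proof}

\begin{thebibliography}{GKPT20}

\bibitem[Aub78]{Aub78} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia, C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

\bibitem[BS94]{BS94} S.~Bando, Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994.

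\bibitem[B\l o05]{Blo05} Z.~B\l ocki, \emph{On uniform estimate in Calabi--Yau theorem}, Sci. China Ser.~A \textbf{48} (2005).

\bibitem[Bra21]{Bra21} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021).

\bibitem[CGN+23]{CGN23} J.~Cao, P.~Graf, P.~Naumann, M.~P\u aun, T.~Peternell, X.~Wu, \emph{Hermite--Einstein metrics in singular settings}, arXiv:2303.08773.

\bibitem[CO75]{CO75} B.-Y.~Chen, K.~Ogiue, \emph{Some characterizations of complex space forms in terms of Chern classes}, Quart. J. Math. \textbf{26} (1975).

\bibitem[CGG24]{CGG24} B.~Claudon, P.~Graf, H.~Guenancia, \emph{Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs}, C. R. Math. \textbf{362} (2024), arXiv:2305.04074.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

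\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Fau19]{Fau19} M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math. \textbf{37} (2019).

\bibitem[FO25]{FO25} X.~Fu, W.~Ou, \emph{Orbifold Bogomolov--Gieseker inequalities on compact K\"ahler varieties}, arXiv:2511.03530.

\bibitem[GK20]{GK20} P.~Graf, T.~Kirschner, \emph{Finite quotients of three-dimensional complex tori}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem[GrP24]{GrP24} P.~Graf, A.~Patel, \emph{Uniformization of klt pairs by bounded symmetric domains}, arXiv:2410.12753.

\bibitem[GR56]{GR56} H.~Grauert, R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

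\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016).

\bibitem[GKPT19]{GKPT19} D.~Greb, S.~Kebekus, T.~Peternell, B.~Taji, \emph{The Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem[GKPT20]{GKPT20} D.~Greb, S.~Kebekus, T.~Peternell, B.~Taji, \emph{Harmonic metrics on Higgs sheaves and uniformization of varieties of general type}, Math. Ann. \textbf{378} (2020).

\bibitem[GP26]{GP26} H.~Guenancia, M.~P\u aun, \emph{A complex analytic approach to orbifold Chern classes on singular varieties and its applications}, arXiv:2601.08627.

\bibitem[GT22]{GT22} H.~Guenancia, B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. \textbf{26} (2022).

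\bibitem[Iwa26]{Iwa26} M.~Iwai, \emph{A Kamishima--Bryant uniformization theorem for klt varieties with Bochner-flat K\"ahler metrics}, arXiv:2612.45758.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry I, II}, Interscience, 1963 and 1969.

\bibitem[KO25]{KO25} J.~Koll\'ar, W.~Ou, \emph{Orbifold modifications of complex analytic spaces}, arXiv:2512.20708.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{On the Jacobian ideal of the module of differentials}, Proc. Amer. Math. Soc. \textbf{21} (1969).

\bibitem[LT18]{LT18} S.~Lu, B.~Taji, \emph{A characterization of finite quotients of abelian varieties}, Int. Math. Res. Not. (2018).

\bibitem[Siu87]{Siu87} Y.-T.~Siu, \emph{Lectures on Hermitian--Einstein metrics for stable bundles and K\"ahler--Einstein metrics}, DMV Seminar~8, Birkh\"auser, 1987.

\bibitem[Tsu88]{Tsu88} H.~Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. \textbf{281} (1988).

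\bibitem[UY86]{UY86} K.~Uhlenbeck, S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986).

\bibitem[W\l o09]{Wlo09} J.~W\l odarczyk, \emph{Resolution of singularities of analytic spaces}, in: Proceedings of G\"okova Geometry-Topology Conference 2008, 2009.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation.~I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\bibitem[ZZZ25]{ZZZ25} C.~Zhang, S.~Zhang, X.~Zhang, \emph{The Miyaoka--Yau inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

\bibitem[ZZZ26]{ZZZ26} C.~Zhang, S.~Zhang, X.~Zhang, \emph{Non-abelian Hodge correspondence over singular K\"ahler spaces}, arXiv:2601.13071.

\end{thebibliography}

\end{document}
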